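\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\CM}{CM}
\newcommand{\sCM}{\underline{\mathrm{CM}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}

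\begin{document}

\title[Exchange graphs of tame Grassmannian cluster categories]{Cones of tilting sheaves with application to the exchange graphs of tame Grassmannian cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baur, Fu and Li proved that the exchange graphs of the Grassmannian cluster categories $\CM(B_{3,9})$ and $\CM(B_{4,8})$ are connected. We give a simpler proof. One explicit cluster, whose quiver is a wheel, identifies each of these graphs with the tilting graph of a tubular weighted projective line. We then deduce the connectedness of the tilting graph directly from the semidefiniteness of the Euler form. The proof needs no computer calculation, no uniqueness theorem for potentials, no tubular mutations and no reduction to hereditary algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

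\subsection{Cluster algebras and additive categorification}
The cluster algebras of Fomin and Zelevinsky \cite{FZ02} are generated from one seed by repeated mutation. In an additive categorification, of which the cluster categories of \cite{BMRRT06} are the model, seeds are represented by cluster-tilting objects. Scott \cite{Sco06} found a cluster structure on the coordinate ring of the Grassmannian $\mathrm{Gr}(k,n)$, and Jensen, King and Su \cite{JKS16} categorified it by a category $\CM(B_{k,n})$ of Cohen--Macaulay modules. The cluster algebra only sees those cluster-tilting objects which can be reached from the initial one by mutation. The additive reachability conjecture predicts that this category has no others.

\subsection{Reachability in the tame types}
Baur, Fu and Li confirmed the prediction for the two Grassmannians of tame type, as evidence for their conjectural correspondence between additive and monoidal categorifications.

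\begin{maintheorem}[{\cite[Theorem 4.3]{BFL24}}]
The exchange graphs of $\CM(B_{3,9})$ and $\CM(B_{4,8})$ are connected.
\end{maintheorem}

Their proof has two steps. The first transfers the question to a tubular weighted projective line $\XX$. It combines a mutation equivalence checked by computer, two uniqueness theorems for nondegenerate potentials \cite{CZ19,FG20}, and $\tau$-tilting theory \cite{AIR14}. Barot and Geiss \cite{BG12} had made a similar transfer for categories of modules over preprojective algebras.

The second step quotes the theorem of Barot, Kussin and Lenzing \cite[Theorem 8.8]{BKL10} that the tilting graph of $\XX$ is connected. This theorem rests on the autoequivalence group of the derived category of $\XX$ and on results of H\"ubner \cite{Hub96}. Fu and Geng \cite{FG18} extended it to all weight types by an induction using Iyama--Yoshino reduction and the case of hereditary algebras. Geng \cite{Gen19} gave a further proof in the tubular case, using autoequivalences, perpendicular categories and APR mutations.

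We keep this outline and the appeal to \cite{AIR14}, and we replace both steps by direct arguments.

\subsection{From Pl\"ucker coordinates to tilting sheaves}
For the first step we write down a cluster of Pl\"ucker coordinates and a tilting sheaf which give the same quiver with the same potential (Figure~\ref{fig:wheels}). Nothing has to be mutated, and one construction covers both Grassmannians. The resulting algebras belong to known families: the sheaf is $\tau^2$-stable in the sense of Jasso \cite{Jas14}, and the cluster is symmetric in the sense of Pasquali \cite{Pas17}.

\subsection{Cones of tilting sheaves}
The second step is our main point. The summands of a tilting sheaf span a simplicial cone in $K_0(\XX)\otimes\RR$. Two estimates for the Euler form show that these cones are locally finite on a connected dense subset of the half-space of positive rank. Since mutation crosses every facet, the cones of any one component of the tilting graph are dense in that half-space. This leaves no room for a second component.

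Deducing connectedness from density is an idea of Yurikusa \cite{Yur19}, who applied it to marked surfaces. For fans of tilting modules and of $\mathbf g$-vectors see \cite{Hil06,DIJ19}. Density of $\mathbf g$-vector fans, including those of tubular type, is studied by Plamondon and Yurikusa \cite{PY20}. We do not use these results. The ingredient which we believe to be new is Proposition~\ref{prop:finite}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} states the general results that we quote. Section~\ref{sec:wheel} carries out the transfer to weighted projective lines. Section~\ref{sec:conn} proves the connectedness of the tilting graph and concludes with the theorem above (Theorem~\ref{thm:main}).

\section{Preliminaries}\label{sec:prelim}

This section lists the background needed for the proof.

\subsection{Notation}
We work over $\CC$ and write $D$ for the vector space dual. Tilting and cluster-tilting objects are basic and are taken up to isomorphism. An object $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. We put $[n]=\{1,\dots,n\}$, and an \emph{interval} is a set of $k$ cyclically consecutive elements of $[n]$.

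\subsection{Exchange graphs}
The vertices of the exchange graph $\cE(\cC)$ are the cluster-tilting objects of $\cC$. Two of them are adjacent if they differ in exactly one indecomposable summand.

\begin{theorem}[{\cite[Theorem 4.1]{AIR14}}]\label{thm:AIR}
Let $\cC$ be a $\Hom$-finite Krull--Schmidt $2$-Calabi--Yau triangulated category with a cluster-tilting object $T$. There is a bijection, compatible with direct summands, between the cluster-tilting objects of $\cC$ and the support $\tau$-tilting pairs of $\End_\cC(T)$. In particular, $\cE(\cC)$ depends only on the algebra $\End_\cC(T)$.
\end{theorem}

\subsection{Grassmannian cluster categories}
The category $\CM(B_{k,n})$ of \cite{JKS16} is Frobenius, and its stable category $\sCM(B_{k,n})$ satisfies the hypotheses of Theorem~\ref{thm:AIR}. The two categories have the same exchange graph, because every cluster-tilting module contains all indecomposable projectives. Each $k$-subset $J\subset[n]$ defines a rank one module $L_J$, which is projective exactly when $J$ is an interval.

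Two $k$-subsets $J,J'$ \emph{cross} if there are cyclically ordered $a,b,c,d$ with $a,c\in J\setminus J'$ and $b,d\in J'\setminus J$. An interval crosses nothing. A \emph{white clique} of a collection $\cJ$ of $k$-subsets consists of all members containing a given $(k-1)$-set. A \emph{black clique} consists of all members contained in a given $(k+1)$-set. Each clique is cyclically ordered by the element which is added or removed.

\begin{theorem}\label{thm:dimer}
Let $\cJ$ consist of $k(n-k)+1$ pairwise non-crossing $k$-subsets of $[n]$.
\begin{enumerate}
\item \textup{(\cite[\S9]{OPS15})} The cliques with at least three members, in their cyclic order, are the faces of a tiling of a plane disc by convex polygons. The boundary vertices are the intervals. Orienting the white and the black faces in opposite senses gives the quiver of a Postnikov diagram.
\item \textup{(\cite[\S5]{JKS16}, \cite[Theorem 10.3 and \S11]{BKM16})} The module $\bigoplus_{J\in\cJ}L_J$ is cluster-tilting. Up to passing to the opposite algebra, its stable endomorphism algebra is the Jacobian algebra of this quiver with the intervals deleted. The potential is the signed sum of the faces containing no interval.
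\end{enumerate}
\end{theorem}

\subsection{Weighted projective lines}\label{ss:wpl}
Let $\XX$ be a weighted projective line \cite{GL87} with weights $p_1,\dots,p_t$, and put $p=\operatorname{lcm}(p_1,\dots,p_t)$. The category $\coh\XX$ is hereditary and has Serre duality $\Ext^1(E,F)\cong D\Hom(F,\tau E)$, where $\tau E=E(\vec\omega)$. The group $K_0(\XX)$ is free of rank $N=2+\sum_i(p_i-1)$. It carries the Euler form
\[
\langle E,F\rangle=\dim\Hom(E,F)-\dim\Ext^1(E,F)
\]
and two independent integral linear forms $\rk$ and $\deg$. A nonzero sheaf has positive rank, or rank zero and positive degree.

A \emph{tilting sheaf} is a rigid sheaf with $N$ non-isomorphic indecomposable summands, or equivalently a maximal rigid sheaf. We use two standard facts, see \cite{Hub96,HU05} or the summary in \cite[\S2.1]{FG18}.
\begin{itemize}
\item[(T1)] The indecomposable summands of a tilting sheaf have endomorphism ring $\CC$, and their classes form a basis of $K_0(\XX)$.
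\item[(T2)] Each of these summands can be replaced by a different indecomposable sheaf so as to give another tilting sheaf.
\end{itemize}
The replacements in (T2) are the edges of the \emph{tilting graph} of $\XX$.

\begin{theorem}\label{thm:CX}
The cluster category $\cC_\XX=D^b(\coh\XX)/\tau^{-1}[1]$ satisfies the hypotheses of Theorem~\ref{thm:AIR}, and the following hold.
\begin{enumerate}
\item \textup{(\cite[Proposition 2.3]{BKL10})} It has the same indecomposable objects as $\coh\XX$, and its cluster-tilting objects are the tilting sheaves. Thus $\cE(\cC_\XX)$ is the tilting graph.
\item \textup{(\cite{Ami09}, \cite[Theorem 6.12]{Kel11})} Let $T$ be a tilting sheaf, and present $\End_\XX(T)$ by a quiver with a minimal set of relations $\rho_i$. For each $i$ add an arrow $r_i$ from the end of $\rho_i$ to its start. Then $\End_{\cC_\XX}(T)$ is the Jacobian algebra of the enlarged quiver with potential $\sum_i r_i\rho_i$.
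\end{enumerate}
\end{theorem}

The line $\XX$ is \emph{tubular} if its weights are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. In this case the Euler form has the following classical properties \cite{GL87,LM93,Rin84}.
\begin{itemize}
\item[(E1)] The map $\tau$ preserves rank and degree, $\tau^p=1$, and the Riemann--Roch formula reads
\[
\sum_{j=0}^{p-1}\langle\tau^ju,v\rangle=\det(u,v):=\rk u\,\deg v-\deg u\,\rk v .
\]
\item[(E2)] The quadratic form $\langle u,u\rangle$ is positive semidefinite, with radical of rank two. Indeed, modulo the class of an ordinary simple sheaf it is the Tits form of an extended Dynkin diagram.
\end{itemize}

\section{From Grassmannian cluster categories to weighted projective lines}\label{sec:wheel}

In this section, $(k,n)$ is $(3,9)$ or $(4,8)$, and $\XX$ has weights $(2,k,n-k)$. Thus $\XX$ is tubular, $p=n-k$ and $N=n+1$. Put $e=p/k$, so that $e=2$ or $e=1$ respectively, and $n=k(e+1)$. We realize one algebra in both $\sCM(B_{k,n})$ and $\cC_\XX$.

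\subsection{The wheel}
The \emph{wheel} is the quiver of Figure~\ref{fig:wheels}. It has a hub, a rim with $n$ vertices, and $2k$ spokes. The spokes cut it into $2k$ \emph{sectors}, which are oriented cycles of lengths alternately $3$ and $e+2$. Let $A$ be its Jacobian algebra for the sum of the sectors.

Every sector contains a rim arrow which lies in no other sector. By rescaling these arrows, any linear combination of the sectors with nonzero coefficients gives the same algebra. A reflection of the wheel shows that $A\cong A^{\mathrm{op}}$, so conventions for composing arrows do not matter.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\node (a0) at (0,0) {$147$};
\foreach \lab [count=\m] in {127,124,134,145,457,467,478,178,179}
  {\node (a\m) at ({150-40*\m}:2.2) {$\lab$};}
\foreach \src/\tgt in {0/1,0/4,0/7,2/0,5/0,8/0,1/2,4/5,7/8,4/3,3/2,7/6,6/5,1/9,9/8}
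  {\draw[->] (a\src)--(a\tgt);}
\begin{scope}[xshift=7cm]
\node (b0) at (0,0) {$1357$};
\foreach \lab [count=\m] in {1237,1235,1345,3457,3567,1567,1578,1378}
  {\node (b\m) at ({157.5-45*\m}:2.2) {$\lab$};}
\foreach \src/\tgt in {0/1,0/3,0/5,0/7,2/0,4/0,6/0,8/0,1/2,3/2,3/4,5/4,5/6,7/6,7/8,1/8}
  {\draw[->] (b\src)--(b\tgt);}
\end{scope}
\end{tikzpicture}
\caption{The wheels for $(3,9)$ and $(4,8)$.}\label{fig:wheels}
\end{figure}

\subsection{The wheel from rank one modules}

\begin{lemma}\label{lem:grass}
Some cluster-tilting object of $\sCM(B_{k,n})$ has endomorphism algebra $A$.
\end{lemma}

\begin{proof}
Let $\cJ$ consist of the $n$ intervals and the following sets:
\[
\begin{array}{c|c|l}
(k,n)&\text{hub } I&\text{rim, in cyclic order}\\ \hline
(3,9)&147&127,\ 124,\ 134,\ 145,\ 457,\ 467,\ 478,\ 178,\ 179\\
(4,8)&1357&1237,\ 1235,\ 1345,\ 3457,\ 3567,\ 1567,\ 1578,\ 1378
\end{array}
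\]
It has $2n+1=k(n-k)+1$ members and is invariant under adding $e+1$ modulo $n$. Every rim set has the form $I-i+j$, obtained by replacing $i\in I$ with $j\notin I$. So a crossing could only occur between $I-i+j$ and $I-i'+j'$ with $i\ne i'$ and $j\ne j'$. Their differences are $\{i',j\}$ and $\{i,j'\}$. After rotating, and swapping the two sets if necessary, we have $i=7$ and $i'\le 3$. The table then gives $\max(i',j)<\min(i,j')$, so there is no crossing. Hence Theorem~\ref{thm:dimer} applies.

An interval shares at most $k-2$ elements with $I$. A clique through $I$ therefore consists of $I$ and the rim sets with a given $i$, or of $I$ and the rim sets with a given $j$. Those with at least three members are the sectors. If two rim sets are joined by an edge, they differ in one element, so $i=i'$ or $j=j'$. They then lie on a common sector, and by convexity the edge is a side of that sector. Thus deleting the intervals leaves exactly the wheel, with the signed sum of its sectors as potential.
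\end{proof}

\subsection{The wheel from sheaves}

\begin{lemma}\label{lem:sheaf}
Some cluster-tilting object of $\cC_\XX$ has endomorphism algebra $A$.
\end{lemma}

\begin{proof}
The coordinate ring of $\XX$ is
\[
R=\CC[x,y,z]/(z^2-x^k+y^p)=\CC[x,y]\oplus z\,\CC[x,y],
\]
graded by $\LL=\langle\vec x,\vec y,\vec z\mid k\vec x=p\vec y=2\vec z\rangle$. We have $\Hom(\cO(v),\cO(w))=R_{w-v}$ and $\vec\omega=\vec z-\vec x-\vec y$. Let $\LL'=\langle\vec x,\vec y\rangle$, a subgroup of index two, and define $\delta\colon\LL'\to\ZZ$ by $\delta(\vec x)=e$ and $\delta(\vec y)=1$. The kernel of $\delta$ has order $k$ and is generated by $\vec x-e\vec y$. Hence $\Sigma=\{w\in\LL'\mid 0\le\delta(w)\le e\}$ has $n$ elements.

Let $S$ be the cokernel of $z\colon\cO(-\vec z)\to\cO$. It is a rigid simple sheaf on which $x$ and $y$ act invertibly. The space $\Hom(\cO(w),S)$ is one-dimensional for $w\in\LL'$ and zero otherwise, and $\Hom(S,\cO(w))=0=\Ext^1(\cO(w),S)$ for all $w$. Put
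\[
T=S\oplus\bigoplus_{w\in\Sigma}\cO(w).
\]
For $v,w\in\Sigma$ we have $\delta(v-w-\vec x-\vec y)<0$ and $w-\vec\omega\notin\LL'$. So Serre duality gives
\begin{align*}
D\Ext^1(\cO(v),\cO(w))&\cong z\,\CC[x,y]_{v-w-\vec x-\vec y}=0,\\
D\Ext^1(S,\cO(w))&\cong\Hom(\cO(w-\vec\omega),S)=0 .
\end{align*}
Thus $T$ is rigid with $n+1=N$ summands, and so it is a tilting sheaf.

The morphisms between its line bundles are spanned by the monomials $1,y,\dots,y^e$ and $x$. They form the path algebra of the rim: each of the $k$ sources (where $\delta=0$) is joined to one sink (where $\delta=e$) by $x$, and to the next sink by $y^e$. The sheaf $S$ is the hub and receives one arrow from each sink. From each source there are two paths to $S$, and both are nonzero in a one-dimensional space. From every other rim vertex there is one path to $S$, and it is nonzero. So $\End_\XX(T)$ has exactly $k$ minimal relations, each stating that the two paths from a source are proportional.

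Theorem~\ref{thm:CX}(2) now adds an arrow from $S$ to each source. The result is the wheel, with a potential which is a linear combination of the sectors with nonzero coefficients.
\end{proof}

\begin{remark}
The results of Hanihara and Iyama \cite[Theorem 0.11]{HI22} and of Kussin, Lenzing and Meltzer \cite{KLM13} together give a triangle equivalence $\sCM(B_{k,n})\simeq\cC_\XX$. The two lemmas let us avoid these deeper results.
\end{remark}

\section{Connectivity of the exchange graphs}\label{sec:conn}

In this section, $\XX$ is any tubular weighted projective line and $V=K_0(\XX)\otimes\RR$. We use the same letter for a sheaf and its class in $V$.

\subsection{The Euler form}
By (E2), $\|u\|=\langle u,u\rangle^{1/2}$ is a seminorm on $V$. Write
\[
u=\bar u+u_0,\qquad \bar u=\frac1p\sum_{j=0}^{p-1}\tau^ju .
\]
By (E1), $u_0$ lies in the subspace $V_0=\ker(\rk)\cap\ker(\deg)$ of codimension two, and $\langle\bar u,v\rangle=\det(u,v)/p$ for all $v$. In particular $\|\bar u\|=0$, so $\bar u$ lies in the radical. As the radical has dimension two, it is a complement of $V_0$. Hence $u\mapsto(\rk u,\deg u,u_0)$ identifies $V$ with $\RR^2\times V_0$, the seminorm is a Euclidean norm on $V_0$, and $\|u\|=\|u_0\|$. Finally $\langle u_0,\bar v\rangle=-\langle\bar v,u_0\rangle=0$, which gives
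\begin{equation}\label{eq:euler}
\langle u,v\rangle=\tfrac1p\det(u,v)+\langle u_0,v_0\rangle .
\end{equation}

\subsection{The cone of a tilting sheaf}
For a tilting sheaf $T=T_1\oplus\dots\oplus T_N$ put $C(T)=\sum_i\RR_{\ge0}T_i$. By (T1) this is a simplicial cone of full dimension. Its interior lies in the half-space
\[
H=\{\theta\in V\mid\rk\theta>0\}.
\]
The first lemma is the analogue of a known property of $\mathbf g$-vector cones \cite{DK08,DIJ19}. Its proof is the usual stability argument, cf.\ \cite{BST19}.

\begin{lemma}\label{lem:disjoint}
If $C(T)$ meets the interior of $C(T')$, then $T\cong T'$.
\end{lemma}

\begin{proof}
The two interiors meet, so there is $\theta=\sum a_iT_i=\sum b_iT'_i$ with all $a_i,b_i>0$. Let $G\subset T'$ be the image of the evaluation map $\Hom(T,T')\otimes T\to T'$, and let $F=T'/G$. Since $\coh\XX$ is hereditary and $T,T'$ are rigid, $\Ext^1(T,G)=0=\Ext^1(T',F)$. The first equality and the definition of $G$ give $\Hom(T,F)=0$. Therefore
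\[
\sum b_i\dim\Hom(T'_i,F)=\langle\theta,F\rangle=-\sum a_i\dim\Ext^1(T_i,F)\le0 .
\]
So $\Hom(T',F)=0$, which forces $F=0$. Thus $T'=G$ and $\Ext^1(T,T')=0$. By symmetry $T\oplus T'$ is rigid, and hence $T\cong T'$.
\end{proof}

\begin{lemma}\label{lem:bounds}
There is a constant $c$ such that the following hold for every tilting sheaf $T$.
\begin{enumerate}
\item $\|T_i\|=1$ and $|\det(T_i,T_j)|\le c$ for all $i,j$.
\item If $\theta=\sum a_iT_i\in C(T)$, then $\max_i a_i\le\|\theta\|\le N\max_i a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\langle T_i,T_i\rangle=1$ by (T1), and $\langle T_i,T_j\rangle\ge0$ by rigidity. So $\|T_i-T_j\|^2\ge0$ gives $\langle T_i,T_j\rangle\le2$. The last term of \eqref{eq:euler} is bounded on unit vectors of $V_0$, and (1) follows. For (2), use $\|\theta\|^2\ge\sum a_i^2$ and the triangle inequality.
\end{proof}

\subsection{Local finiteness}
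Consider the set
\[
\Omega=\{\theta\in H\mid\|\theta\|>N\rk\theta\}\ \cup\ \{\theta\in H\mid\|\theta\|>0,\ \deg\theta/\rk\theta\notin\QQ\}.
\]
Its second part is dense in $H$. Its first part is connected: in the coordinates $\rk\theta$, $\deg\theta$, $\|\theta\|$ and $\theta_0/\|\theta\|$, it is the product of a convex set and a sphere of dimension $N-3\ge1$. A point $\theta$ of the second part is joined to the first part, inside $\Omega$, by the ray $\bar\theta+t\theta_0$ with $t\ge1$. Thus \emph{$\Omega$ is connected and dense in $H$.}

\begin{proposition}\label{prop:finite}
Every $\theta\in\Omega$ has a neighbourhood which meets only finitely many cones $C(T)$.
\end{proposition}

\begin{proof}
Otherwise there are pairwise distinct cones $C(T^s)$ and points $\theta_s\in C(T^s)$, for $s=1,2,\dots$, with $\theta_s\to\theta$. We only consider large $s$. Let $X_s$ be an indecomposable summand of $T^s$ with the largest coefficient in $\theta_s$. Since ranks of sheaves are nonnegative, Lemma~\ref{lem:bounds} gives
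\begin{equation}\label{eq:rank}
0\le\rk X_s\le N\rk\theta_s/\|\theta_s\|
\end{equation}
and, for every indecomposable summand $Y$ of $T^s$,
\begin{equation}\label{eq:det}
|\det(Y,X_s)|\le c,\qquad|\det(Y,\theta_s)|\le cN\|\theta_s\| .
\end{equation}

By \eqref{eq:rank}, $\rk X_s$ is bounded. As $\rk\theta>0$, the second inequality of \eqref{eq:det} with $Y=X_s$ then shows that $\deg X_s$ is bounded. Passing to a subsequence, we may assume that $(\rk X_s,\deg X_s)$ is a fixed nonzero integer vector.

This vector is not proportional to $(\rk\theta,\deg\theta)$. That is clear if $\deg\theta/\rk\theta$ is irrational. If $\|\theta\|>N\rk\theta$, then \eqref{eq:rank} forces $\rk X_s=0$, whereas $\rk\theta>0$.

So $\det(X_s,\theta_s)$ has a nonzero limit. By Cramer's rule, the two inequalities \eqref{eq:det} bound $\rk Y$ and $\deg Y$ independently of $s$ and $Y$. Since also $\|Y\|=1$, the classes of all these summands lie in a bounded subset of the lattice $K_0(\XX)$. They can span only finitely many cones, a contradiction.
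\end{proof}

\subsection{Proof of connectedness}
We can now recover \cite[Theorem 8.8]{BKL10}.

\begin{proposition}\label{prop:tilting}
The tilting graph of a tubular weighted projective line is connected.
\end{proposition}

\begin{proof}
Let $\Omega'$ be the set of points of $H$ with a neighbourhood meeting only finitely many cones $C(T)$. It is open, and it contains $\Omega$ by Proposition~\ref{prop:finite}. Hence it is connected and dense in $H$. Remove from $\Omega'$ all faces of codimension at least two of all the cones. These faces form a locally finite family in $\Omega'$, so the remaining set $\Omega''$ is still open, connected and dense in $H$. In particular, $\Omega''$ meets the interior of every cone.

Let $\Gamma$ be a connected component of the tilting graph, and put
\[
U=\Omega''\cap\bigcup_{T\in\Gamma}C(T).
\]
This set is nonempty, and it is closed in $\Omega''$ by local finiteness. We claim that it is also open. Let $\theta\in\Omega''\cap C(T)$ with $T\in\Gamma$. If $\theta$ is not an interior point of $C(T)$, it lies in the relative interior of a facet. By (T2), this is also a facet of $C(T^*)$ for a neighbour $T^*\in\Gamma$ of $T$. By Lemma~\ref{lem:disjoint} the two cones lie on opposite sides of the facet, so their union is a neighbourhood of $\theta$. This proves the claim, and therefore $U=\Omega''$.

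Now let $T'$ be any tilting sheaf. The interior of $C(T')$ meets $\Omega''=U$, so it meets $C(T)$ for some $T\in\Gamma$. By Lemma~\ref{lem:disjoint}, $T'\cong T$ belongs to $\Gamma$.
\end{proof}

\begin{theorem}\label{thm:main}
For $(k,n)=(3,9)$ and $(k,n)=(4,8)$, the graph $\cE(\CM(B_{k,n}))$ is connected.
\end{theorem}

\begin{proof}
Let $\XX$ have weights $(2,k,n-k)$. Lemmas~\ref{lem:grass} and~\ref{lem:sheaf} and Theorem~\ref{thm:AIR} give
\[
\cE(\CM(B_{k,n}))\cong\cE(\sCM(B_{k,n}))\cong\cE(\cC_\XX).
\]
By Theorem~\ref{thm:CX}(1) the last graph is the tilting graph of $\XX$, which is connected by Proposition~\ref{prop:tilting}.
\end{proof}

\end{document}
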